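\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Combined field operator estimates]{On the coercivity of the combined field operator for convex obstacles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the combined field operator $A_{k,\eta}=\frac12I+D_k'-i\eta S_k$ of sound-soft scattering. Betcke and Spence conjectured that $A_{k,k}$ is coercive on $L^2$, uniformly for large $k$, whenever the obstacle is nontrapping. The known counterexamples are not convex, while the known positive results require a smooth boundary of strictly positive curvature. We prove the conjecture for every bounded convex planar domain, and show that the coercivity constant converges to $\sin^2(\theta/4)$, where $\theta$ is the smallest interior angle. In three dimensions we prove it for every convex domain with $C^{1,1}$ boundary, and show that it fails for a tetrahedron. The proofs rest on an exact identity. For $\eta\ge k$, propagating waves contribute a sum of squares to the real part of $A_{k,\eta}$, and evanescent waves contribute an operator that can be estimated like a Neumann--Poincar\'e operator for $-\Delta+k^2$.
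\end{abstract}

\maketitle

\section{Introduction}

Boundary integral equations are a standard tool for computing time-harmonic scattered waves. For sound-soft obstacles, the usual choice is the combined field equation, which is of the second kind and is uniquely solvable at every frequency. We refer to \cite{CGLS} for a survey.

Let $\Omega\subset\R^d$, $d=2,3$, be a bounded Lipschitz domain with boundary $\Gamma$, and let $n_x$ be the outward unit normal at $x\in\Gamma$. For $k>0$, let $\Phi_k(z)=\frac i4H_0^{(1)}(k|z|)$ if $d=2$, and $\Phi_k(z)=e^{ik|z|}/(4\pi|z|)$ if $d=3$. We write $\Phi_0$ for the fundamental solution of $-\Delta$. The operators
\[
S_k\phi(x)=\int_\Gamma\Phi_k(x-y)\phi(y)\,d\sigma(y),\qquad
D_k'\phi(x)=\mathrm{p.v.}\int_\Gamma n_x\cdot\nabla\Phi_k(x-y)\phi(y)\,d\sigma(y)
\]
are bounded on $L^2(\Gamma)$, see \cite{V,CGLS}. The \emph{combined field operator} with coupling parameter $\eta\in\R$, and its \emph{coercivity constant}, are
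\[
A_{k,\eta}=\tfrac12I+D_k'-i\eta S_k,\qquad
\alpha(k,\eta)=\inf_{\norm\phi=1}|\ip{A_{k,\eta}\phi}{\phi}|,
\]
with the norm and inner product of $L^2(\Gamma)$. The standard choice at high frequency is $\eta=k$. The indirect formulation uses the transpose of $A_{k,\eta}$, which has the same numerical range, so our results apply to it as well.

A lower bound on $\alpha(k,k)$ makes the Galerkin method stable in every approximation space. This matters most for hybrid numerical-asymptotic methods, whose spaces are too small for the usual compactness arguments to give bounds that are explicit in $k$. Dom\'inguez, Graham and Smyshlyaev \cite{DGS} proved such a lower bound for the disc and the ball by separation of variables. Betcke and Spence \cite{BS} then computed numerical ranges for a number of obstacles, including convex polygons, and conjectured that
\begin{equation}\label{eqn:conj}
\liminf_{k\to\infty}\alpha(k,k)>0
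\end{equation}
for every nontrapping obstacle.

The strongest positive result that we know of is due to Spence, Kamotski and Smyshlyaev \cite{SKS}. Using Morawetz identities, they proved uniform coercivity for convex obstacles whose boundary is $C^3$, piecewise analytic and of strictly positive curvature, provided that $\eta\geq\eta_0k$ with $\eta_0$ depending on $\Omega$. In the other direction, Chandler-Wilde, Spence, Gibbs and Smyshlyaev \cite{CSGS} found nontrapping obstacles for which \eqref{eqn:conj} fails. Chandler-Wilde and Spence \cite{CS} found star-shaped polyhedra for which $A_{k,\eta}$ is not even a compact perturbation of a coercive operator. These counterexamples are not convex. To our knowledge, the convex case has remained open, and \eqref{eqn:conj} has not been proved for any obstacle with a corner. Frequency-explicit error bounds for convex polygons, as in \cite{HLM}, have relied instead on the star-combined operator of \cite{SCGS}.

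The goal of this paper is to settle the convex case. Our approach is adapted from work of Beck, Canzani and Marzuola \cite{BCM} on domain decomposition. They compare a non-local exchange operator with a local one by reducing the difference to the Neumann--Poincar\'e operator for $-\Delta+\gamma^{-2}$. Pointwise kernel bounds show that this operator acts at the scale $\gamma$, so that it is small along a smooth curve but not at a vertex. They also use infinite sectors as models for convex vertices.

The Helmholtz equation corresponds formally to $\gamma=i/k$. The kernel of $D_k'$ then has no such decay, and its norm need not stay bounded. Our main observation, Lemma \ref{lem:identity}, is that on a convex boundary the long-range part of $\re A_{k,\eta}$ is nonnegative as soon as $\eta\geq k$. What remains can be treated by the scheme of \cite{BCM}. In the plane it acts at the scale $\gamma=1/k$.

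\subsection{Planar obstacles}
A bounded convex domain $\Omega\subset\R^2$ has an interior angle in $(0,\pi]$ at each boundary point. The exterior angles sum to at most $2\pi$, so there is a smallest interior angle, which we denote by $\theta$. If $\Gamma$ is $C^1$, then $\theta=\pi$.

\begin{thm}\label{thm:plane}
Let $\Omega\subset\R^2$ be a bounded convex domain. There is a function $e(k)$, with $e(k)\to0$ as $k\to\infty$, such that for all $\eta\geq k\geq2$ and $\phi\in L^2(\Gamma)$,
\begin{equation}\label{eqn:main}
\re\ip{A_{k,\eta}\phi}{\phi}\geq\big(\sin^2(\theta/4)-e(k)\big)\norm\phi^2.
\end{equation}
In addition, the following hold.
\begin{enumerate}
\item[1.] If $\Omega$ is a polygon, then we can take $e(k)=Ck^{-1}$.
\item[2.] If $\Gamma$ is $C^{1,1}$, then we can take $e(k)=Ck^{-1}\log k$.
\item[3.] For all $k>0$ and $\eta\in\R$, we have $\alpha(k,\eta)\leq\sin^2(\theta/4)$.
\end{enumerate}
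In particular, $\alpha(k,k)\to\sin^2(\theta/4)$ as $k\to\infty$.
\end{thm}

The theorem allows flat pieces and infinitely many corners. For polygons, Part 3 reflects the classical value of the norm of the harmonic double layer operator on a sector, see \cite{Ch,CS}. The new content is that oscillation costs nothing beyond this static value. We prove Theorem \ref{thm:plane} in Section \ref{sec:plane}.

\subsection{Three-dimensional obstacles}
In three dimensions the answer depends on the regularity of $\Gamma$. We set
\[
\mathcal N=\{(x,y)\in\Gamma\times\Gamma:\ n_x-n_y\text{ is a nonzero multiple of }x-y\}.
\]

\begin{thm}\label{thm:space}
The following hold in $\R^3$.
\begin{enumerate}
\item[1.] Let $\Omega$ be a bounded convex domain with $C^{1,1}$ boundary. There exist $c,k_0>0$ such that for all $\eta\geq k\geq k_0$ and $\phi\in L^2(\Gamma)$,
\[
\re\ip{A_{k,\eta}\phi}{\phi}\geq c\norm\phi^2 .
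\]
If $\mathcal N$ has measure zero, then $c$ can be any number less than $\frac12$.
\item[2.] Let $T\subset\R^2$ be a convex polygon with $0$ in its interior, and let $\Omega$ be the pyramid with base $T\times\{0\}$ and apex $(0,0,h)$. If $h$ is sufficiently large, then for all $k>0$, $\eta\in\R$, and every compact operator $K$ on $L^2(\Gamma)$,
\[
\inf_{\norm\phi=1}|\ip{(A_{k,\eta}+K)\phi}{\phi}|=0.
\]
\end{enumerate}
\end{thm}

Part 1 extends the coercivity of \cite{SKS} to $\eta=k$, with no assumption of positive curvature or analyticity. Part 2 shows that \eqref{eqn:conj} fails for a tetrahedron, so the obstruction found in \cite{CS} already occurs among convex polyhedra. We do not determine which convex polyhedra satisfy \eqref{eqn:conj}; in particular, we do not decide the case of the cube. We prove Theorem \ref{thm:space} in Section \ref{sec:space}, and describe the consequences for boundary element methods in Section \ref{sec:BEM}.

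\section{The real part of the combined field operator}\label{sec:identity}

In this section we derive the identity behind both theorems and bound the kernel of its remainder. From now on $\Omega$ is bounded and convex. Unless stated otherwise, the constants $c,C>0$ depend only on $\Omega$.

Let $x\neq y$ be points of $\Gamma$ at which the tangent plane exists, and write
\[
r=|x-y|,\qquad b=|n_x-n_y|.
\]
Convexity gives
\begin{equation}\label{eqn:convex}
n_x\cdot(x-y)\geq0,\qquad n_y\cdot(y-x)\geq0.
\end{equation}
If the first of these is an equality, then the tangent plane at $x$ supports $\Omega$ at $y$, and so $n_x=n_y$. The same applies to the second. When $b\neq0$, we can therefore define
\begin{equation}\label{eqn:XY}
\nu=\frac{n_x-n_y}{b},\qquad Y=\nu\cdot(x-y)>0,\qquad X=x-y-Y\nu,
\end{equation}
and we regard $X\in\nu^\perp$ as a vector in $\R^{d-1}$. For $k\geq0$, let
\[
P_k(X,Y)=\frac1{(2\pi)^{d-1}}\int_{|p|>k}e^{ip\cdot X-Y\sqrt{|p|^2-k^2}}\,dp .
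\]
This function is real, and depends on $X$ only through $|X|$. We define $R_k$ to be the integral operator on $\Gamma$ with the real symmetric kernel
\[
R_k(x,y)=\tfrac14\,b\,P_k(X,Y),
\]
where $R_k(x,y)=0$ if $b=0$. Since $P_0$ is the Poisson kernel of the half-space,
\begin{equation}\label{eqn:R0}
R_0(x,y)=\frac{(n_x-n_y)\cdot(x-y)}{2|S^{d-1}|\,r^d}\geq0,
\qquad R_0=-\tfrac12\big(D_0'+(D_0')^*\big).
\end{equation}
We will also use Gauss's formula, valid at every point $x$ with a tangent plane:
\begin{equation}\label{eqn:Gauss}
\int_\Gamma\frac{n_y\cdot(y-x)}{|S^{d-1}|\,r^d}\,d\sigma(y)=\frac12 .
\end{equation}
Finally, $S_k$ has a weakly singular kernel and $D_k'-D_0'$ has a bounded one, so that
\begin{equation}\label{eqn:compact}
A_{k,\eta}-\big(\tfrac12I+D_0'\big)\ \text{ is compact on }L^2(\Gamma).
\end{equation}

\begin{lem}\label{lem:identity}
For $k>0$, $\eta\in\R$ and $\phi\in L^2(\Gamma)$,
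\begin{equation}\label{eqn:identity}
\re\ip{A_{k,\eta}\phi}{\phi}=\tfrac12\norm\phi^2+Q[\phi]-\ip{R_k\phi}{\phi},
\end{equation}
where, with $c_k=\frac14(2\pi)^{1-d}k^{d-2}$,
\begin{gather*}
Q[\phi]=c_k\int_{S^{d-1}}\Big((\eta-k)|F(\omega,1)|^2+k\int_{-1}^1|F(\omega,t)|^2\,dt\Big)\,d\omega,\\
F(\omega,t)=\int_{\{y\in\Gamma:\ \omega\cdot n_y\leq t\}}e^{-ik\omega\cdot y}\phi(y)\,d\sigma(y).
\end{gather*}
In particular, $Q[\phi]\geq0$ if $\eta\geq k$.
\end{lem}

The proof uses Weyl's classical plane wave expansion of $\Phi_k$. Related Fourier representations give coercivity on flat screens, see \cite{CH}. Here the axis of the expansion is chosen separately for each pair of points.

\begin{proof}[Proof of Lemma \ref{lem:identity}]
By \eqref{eqn:convex}, the kernel of $D_0'$ has one sign, and it dominates the kernel of $D_k'$ up to a constant depending on $k$. Since $D_0'$ is bounded, the double integrals below converge absolutely.

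Write $z=x-y$ and $\Phi_k=U+iV$, with $U$ and $V$ real and even. The self-adjoint part of $D_k'-i\eta S_k$ has the kernel
\begin{equation}\label{eqn:H}
H(x,y)=\tfrac12(n_x-n_y)\cdot\nabla U(z)+\tfrac i2(n_x+n_y)\cdot\nabla V(z)+\eta V(z).
\end{equation}
We have $V(z)=c_k\int_{S^{d-1}}e^{ik\omega\cdot z}\,d\omega$. The last two terms of \eqref{eqn:H} therefore sum to
\begin{equation}\label{eqn:H1}
c_k\int_{S^{d-1}}\Big(\eta-\frac k2(\omega\cdot n_x+\omega\cdot n_y)\Big)e^{ik\omega\cdot z}\,d\omega.
\end{equation}

For the first term, suppose that $b\neq0$. Since $Y>0$, Weyl's expansion with axis $\nu$ gives
\[
\nu\cdot\nabla\Phi_k(z)=-\frac1{2(2\pi)^{d-1}}\int_{\nu^\perp}e^{ip\cdot X+iY\sqrt{k^2-|p|^2}}\,dp,
\]
where the square root lies in $[0,\infty)\cup i[0,\infty)$. The region $|p|>k$ contributes $-\frac12P_k(X,Y)$. In the region $|p|<k$, we write $k\omega=p+\sqrt{k^2-|p|^2}\,\nu$, so that $dp=k^{d-1}(\omega\cdot\nu)\,d\omega$. This region contributes
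\[
-2c_kk\int_{\{\omega\cdot\nu>0\}}(\omega\cdot\nu)e^{ik\omega\cdot z}\,d\omega.
\]
Taking real parts and multiplying by $b/2$, we obtain
\begin{equation}\label{eqn:H2}
\tfrac12(n_x-n_y)\cdot\nabla U(z)=-c_k\int_{S^{d-1}}\frac k2|\omega\cdot n_x-\omega\cdot n_y|\,e^{ik\omega\cdot z}\,d\omega-R_k(x,y).
\end{equation}
If $b=0$, both sides of \eqref{eqn:H2} vanish. Adding \eqref{eqn:H1} and \eqref{eqn:H2} gives
\[
H(x,y)=c_k\int_{S^{d-1}}\big(\eta-k\max\{\omega\cdot n_x,\omega\cdot n_y\}\big)e^{ik\omega\cdot(x-y)}\,d\omega-R_k(x,y).
\]
For $a,a'\in[-1,1]$, we have
\[
\eta-k\max\{a,a'\}=(\eta-k)+k\int_{-1}^1 1_{\{a\leq t\}}1_{\{a'\leq t\}}\,dt .
\]
Inserting this and integrating against $\phi(y)\overline{\phi(x)}$ proves \eqref{eqn:identity}.
\end{proof}

The operator $R_k$ does not depend on $\eta$. We next bound its kernel. The following plays the role of the kernel bounds in \cite[Proposition 3.1]{BCM}.

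\begin{prop}\label{prop:kernel}
The kernel $R_k(x,y)$ satisfies the following bounds for all $k\geq0$.
\begin{enumerate}
\item[1.] If $d=2$, then
\[
|R_k(x,y)|\leq\frac{Cb}{r(1+kr)} .
\]
\item[2.] If $d=3$ and $\Gamma$ is $C^{1,1}$, then $|R_k(x,y)|\leq C/r$. Moreover, as $k\to\infty$, the kernel converges pointwise to
\[
R_\infty(x,y):=1_{\mathcal N}(x,y)\,\frac{b}{8\pi r^2}=1_{\mathcal N}(x,y)\,\frac{n_y\cdot(y-x)}{4\pi r^3}.
\]
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Proposition \ref{prop:kernel}]
We may assume that $b\neq0$. For a scalar $p>k$, we put $\kappa=\sqrt{p^2-k^2}$, so that $p\,dp=\kappa\,d\kappa$.

\emph{Part 1.} Here
\[
P_k(X,Y)=\frac1\pi\int_k^\infty\cos(pX)e^{-\kappa Y}\,dp,\qquad \frac{dp}{d\kappa}\leq\min\{1,\kappa/k\}.
\]
Taking absolute values under the integral, before or after differentiating, gives
\begin{equation}\label{eqn:P2}
|P_k|\leq\frac{2}{\pi Y(1+kY)},\qquad |\pa_XP_k|+|\pa_YP_k|\leq\frac{2}{\pi Y^2}.
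\end{equation}
It is therefore enough to show that $Y\geq cr$. Choose the origin so that $\Omega$ contains the disc of radius $\rho$ centered at $0$, and let $L$ be the diameter of $\Omega$.

Suppose first that $|n_x+n_y|\geq\rho/L$. The vector $n_x+n_y$ is orthogonal to $\nu$, and hence parallel to $X$. By \eqref{eqn:convex},
\[
|X|\,|n_x+n_y|=|n_x\cdot(x-y)-n_y\cdot(y-x)|\leq(n_x-n_y)\cdot(x-y)=bY\leq2Y.
\]
Thus $r\leq(1+2L/\rho)Y$. If instead $|n_x+n_y|<\rho/L$, then
\[
n_x\cdot(x-y)=n_x\cdot x+n_y\cdot y-(n_x+n_y)\cdot y\geq\rho,
\]
and likewise $n_y\cdot(y-x)\geq\rho$. In this case $Y\geq\rho\geq\rho r/L$.

\emph{Part 2.} Since $\Gamma$ is $C^{1,1}$, there is $\rho>0$ such that the ball of radius $\rho$ centered at $x-\rho n_x$ lies in $\Omega$ for every $x$. The point $x-\rho n_x+\rho n_y$ is then in $\overline\Omega$, which gives $n_y\cdot(y-x)\geq\rho b^2/2$. Adding the same inequality with $x$ and $y$ exchanged, we find
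\begin{equation}\label{eqn:bY}
b\leq Y/\rho .
\end{equation}
Next, writing $X$ for $|X|$,
\[
2\pi P_k=\int_0^\infty J_0(pX)e^{-\kappa Y}\kappa\,d\kappa
=-\frac{kJ_1(kX)}{X}+\frac YX\int_0^\infty pJ_1(pX)e^{-\kappa Y}\,d\kappa,
\]
where the second form, for $X\neq0$, follows by integrating by parts. We use $|J_0|\leq1$, $|J_0(t)|+|J_1(t)|\leq Ct^{-1/2}$, and $k\leq p\leq k+\kappa$ to obtain
\begin{equation}\label{eqn:P3}
|P_k|\leq\frac{C}{Y^2},\qquad |P_k|\leq\frac{C}{(kX)^{1/2}Y^2},\qquad |P_k|\leq\frac{C(k^{1/2}+Y^{-1/2})}{X^{3/2}}.
\end{equation}
We claim that $Y|P_k|\leq C/r$. If $X\leq Y$, this follows from the first bound. If $X>Y$ and $kY\leq1$, it follows from the third. If $X>Y$ and $kY>1$, it follows from the geometric mean of the second and third. Together with \eqref{eqn:bY}, the claim gives $|R_k|\leq C/r$.

If $X\neq0$, then $P_k\to0$ by the second bound in \eqref{eqn:P3}. The case $X=0$ is exactly the case $(x,y)\in\mathcal N$, and there $P_k=(2\pi r^2)^{-1}$ for every $k$. In that case $(n_x+n_y)\cdot(x-y)=0$, so $n_y\cdot(y-x)=br/2$. This gives both expressions for $R_\infty$.
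\end{proof}

\section{Estimates in two dimensions}\label{sec:plane}

We prove Theorem \ref{thm:plane} by localizing $R_k$ to short arcs, and comparing it on each arc with the corresponding operator on a sector. For $0<\tau\leq\pi/2$ and $k\geq0$, let $W_{k,\tau}$ be the operator on $L^2(0,\infty)$ with kernel
\[
W_{k,\tau}(a,a')=P_k\big((a-a')\cos\tau,\,(a+a')\sin\tau\big).
\]
On a sector of angle $2\tau$, the kernel of $R_k$ between the two sides is $\frac12\cos\tau\,W_{k,\tau}$. For small angles the factor $\frac12\cos\tau$ is close to $\frac12$, so we need the sharp bound on $W_{k,\tau}$.

\begin{prop}\label{prop:sector}
For all $k\geq0$ and $0<\tau\leq\pi/2$, we have $0\leq W_{k,\tau}\leq I$. Moreover, $\norm{W_{0,\tau}}=1$.
\end{prop}

\begin{proof}[Proof of Proposition \ref{prop:sector}]
The kernel $W_{0,\tau}$ is positive and homogeneous of degree $-1$. By \cite[Theorem 319]{HLP}, its norm is $\int_0^\infty W_{0,\tau}(1,t)t^{-1/2}\,dt$. Substituting $t=e^{2u}$ gives
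\[
\norm{W_{0,\tau}}=\frac1\pi\int_{-\infty}^\infty\frac{\sin\tau\cosh u}{\sinh^2u+\sin^2\tau}\,du=1 .
\]

For $|p|>k$, let $\zeta_k(p)=p\cos\tau+i\sqrt{p^2-k^2}\sin\tau$. For $g$ continuous with compact support in $\{|p|>k\}$, define
\[
B_kg(a)=\frac1{\sqrt{2\pi}}\int_{|p|>k}g(p)e^{ia\zeta_k(p)}\,dp,\qquad a>0.
\]
Then $\ip{W_{k,\tau}f}{f}=\norm{B_k^*f}^2$ for $f\in C_c(0,\infty)$. In particular, $W_{k,\tau}\geq0$ and $\norm{B_0}=1$, and it remains to show that $\norm{B_k}\leq1$ for $k>0$. Integrating in $a$ gives
\begin{equation}\label{eqn:Gram}
\norm{B_kg}^2=\frac i{2\pi}\iint\frac{g(p)\overline{g(p')}}{\zeta_k(p)-\overline{\zeta_k(p')}}\,dp\,dp'.
\end{equation}

We make the Joukowski substitution $p=q+k^2/(4q)$, with $|q|>k/2$, and set
\[
Z=\zeta_0(q)=q\cos\tau+i|q|\sin\tau,\qquad w=\frac k{2Z}.
\]
Then $|w|<1$, $dp=(1-|w|^2)\,dq$, and $\zeta_k(p)=Z+k^2/(4Z)$. With primes denoting the values at $q'$, it follows that
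\[
\frac1{\zeta_k(p)-\overline{\zeta_k(p')}}=\frac1{(Z-\overline{Z'})(1-w\overline{w'})}=\sum_{m=0}^\infty\frac{w^m\,\overline{w'}^{\,m}}{Z-\overline{Z'}},
\]
uniformly on the support of the integrand. Let $g_m(q)=g(p)(1-|w|^2)w^m$ for $|q|>k/2$, and $g_m(q)=0$ otherwise. Applying \eqref{eqn:Gram} for $k$ and for $0$, we obtain
\[
\norm{B_kg}^2=\sum_{m=0}^\infty\norm{B_0g_m}^2\leq\sum_{m=0}^\infty\norm{g_m}^2=\int_{|q|>k/2}|g(p)|^2(1-|w|^2)\,dq=\norm g^2,
\]
as required.
\end{proof}

The last step is a form of Schur's product theorem, applied to the normalized Szeg\H{o} kernel.

We now transfer this bound to $\Gamma$. Let $x(s)$ be a positively oriented arc-length parameterization. Then $x'(s)=(\cos\vartheta(s),\sin\vartheta(s))$ with $\vartheta$ nondecreasing, and the outward normal is $(\sin\vartheta,-\cos\vartheta)$. We write $\mu=d\vartheta$ for the curvature measure. Since $\Gamma$ is Lipschitz, $|x(s)-x(s')|\geq c|s-s'|$ whenever $|s-s'|\leq|\Gamma|/2$.

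\begin{lem}\label{lem:local}
Let $v=x(0)$ be any point of $\Gamma$, with interior angle $2\tau$. Let $0<\delta\leq|\Gamma|/4$, and suppose that
\[
\eps(v,\delta):=\mu\big((-\delta,\delta)\setminus\{0\}\big)\leq\tfrac14\sin(\theta/2).
\]
Let $\phi\in L^2(\Gamma)$ be supported in the arc $|s|<\delta$. Set $\phi_\pm(a)=\phi(x(\pm a))$ for $0<a<\delta$, and $\phi_\pm(a)=0$ for $a\geq\delta$. Then, for all $k\geq0$,
\[
\big|\ip{R_k\phi}{\phi}-\cos\tau\,\re\ip{W_{k,\tau}\phi_-}{\phi_+}\big|\leq C\eps(v,\delta)\norm\phi^2 .
\]
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:local}]
Write $\eps=\eps(v,\delta)$. We will use Hilbert's inequality, which says that the kernel $(a+a')^{-1}$ has norm $\pi$ on $L^2(0,\infty)$.

We first consider points on the same side of $v$, say $0<s'<s<\delta$. Then $b\leq\mu([s',s])$. By Part 1 of Proposition \ref{prop:kernel}, these pairs contribute at most
\[
C\int_{(0,\delta)}\iint_{s'\leq t\leq s}\frac{|\phi_+(s)||\phi_+(s')|}{s-s'}\,ds\,ds'\,d\mu(t)\leq C\pi\eps\norm\phi^2.
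\]
Here Hilbert's inequality is applied for each $t$, with $a=s-t$ and $a'=t-s'$.

Next, let $x=x(a)$ and $y=x(-a')$, with $0<a,a'<\delta$. After a rotation, $\vartheta(0\pm)=\pm(\frac\pi2-\tau)$. We have $n_x-n_y=b\nu$, where
\[
b=2\sin\frac{\vartheta(a)-\vartheta(-a')}2,\qquad \nu=(\cos\beta,\sin\beta),\qquad \beta=\frac{\vartheta(a)+\vartheta(-a')}2 .
\]
If $b=0$, we use this $\nu$ to define $X$ and $Y$. Now $|b-2\cos\tau|\leq\eps$ and $|\beta|\leq\eps/2$, while integrating $x'(s)$ gives
\[
\big|x-y-\big((a+a')\sin\tau,\,(a-a')\cos\tau\big)\big|\leq\eps(a+a').
\]
Hence $(X,Y)$ lies within $2\eps(a+a')$ of $((a-a')\cos\tau,(a+a')\sin\tau)$. Since $4\eps\leq\sin\tau$, the second coordinate is at least $\frac12(a+a')\sin(\theta/2)$ on the segment joining these two points. The bounds in \eqref{eqn:P2} then give
\[
\big|R_k(x,y)-\tfrac12\cos\tau\,W_{k,\tau}(a,a')\big|\leq\frac{C\eps}{a+a'} .
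\]
Each such pair occurs twice in $\ip{R_k\phi}{\phi}$, and another application of Hilbert's inequality proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:plane}]
By Lemma \ref{lem:identity}, for $\eta\geq k$,
\begin{equation}\label{eqn:reduce}
\re\ip{A_{k,\eta}\phi}{\phi}\geq\big(\tfrac12-\norm{R_k}\big)\norm\phi^2 .
\end{equation}
To bound $\norm{R_k}$, we use the IMS localization formula. Fix $0<\eps\leq\frac14\sin(\theta/2)$. For each $v$, we have $\eps(v,\delta)\to0$ as $\delta\to0$. We can therefore cover $\Gamma$ by finitely many arcs as in Lemma \ref{lem:local}, each with $\eps(v,\delta)\leq\eps$. Choose real Lipschitz functions $\chi_j$ supported in these arcs, with $\sum_j\chi_j^2=1$.

The difference $R_k-\sum_j\chi_jR_k\chi_j$ has the kernel
\[
\tfrac12R_k(x,y)\sum_j(\chi_j(x)-\chi_j(y))^2 .
\]
By Part 1 of Proposition \ref{prop:kernel}, this kernel is bounded by $C_\eps/k$. Also, Lemma \ref{lem:local} and Proposition \ref{prop:sector} give
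\[
|\ip{R_k\chi_j\phi}{\chi_j\phi}|\leq\big(\tfrac12\cos(\theta/2)+C\eps\big)\norm{\chi_j\phi}^2 .
\]
Summing over $j$, we conclude that
\begin{equation}\label{eqn:Rnorm}
\norm{R_k}\leq\tfrac12\cos(\theta/2)+C\eps+C_\eps k^{-1}.
\end{equation}
Since $\eps$ is arbitrary and $\frac12-\frac12\cos(\theta/2)=\sin^2(\theta/4)$, this proves \eqref{eqn:main}.

\emph{Part 1.} On a polygon, the arcs can be chosen with $\eps(v,\delta)=0$. The term $C\eps$ is then absent from \eqref{eqn:Rnorm}.

\emph{Part 2.} If $\Gamma$ is $C^{1,1}$, then $b\leq Cr$, and so $|R_k(x,y)|\leq C/(1+kr)$. Schur's test gives $\norm{R_k}\leq Ck^{-1}\log k$, and we apply \eqref{eqn:reduce}.

\emph{Part 3.} Let $v$ be a point with interior angle $2\tau=\theta$, and let $f\in C_c(0,\infty)$ be real with $\norm f=1$. For large $j$, define $\phi_j$ near $v$ by $(\phi_j)_\pm(a)=(j/2)^{1/2}f(ja)$. These are real unit vectors that converge weakly to zero. By \eqref{eqn:compact}, \eqref{eqn:R0}, Lemma \ref{lem:local} with $k=0$, and the homogeneity of $W_{0,\tau}$,
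\[
\lim_{j\to\infty}\ip{A_{k,\eta}\phi_j}{\phi_j}=\tfrac12-\lim_{j\to\infty}\ip{R_0\phi_j}{\phi_j}=\tfrac12-\tfrac12\cos(\theta/2)\ip{W_{0,\tau}f}{f}.
\]
By Proposition \ref{prop:sector}, $\ip{W_{0,\tau}f}{f}$ can be taken arbitrarily close to $1$. This completes the proof.
\end{proof}

\section{Estimates in three dimensions}\label{sec:space}

In three dimensions, $R_k$ need not become small on a smooth boundary. On a sphere, for example, it does not depend on $k$. We will show that the sphere is the only case in which \eqref{eqn:reduce} fails to give coercivity.

\begin{lem}\label{lem:limit}
Let $\Omega\subset\R^3$ be a bounded convex domain with $C^{1,1}$ boundary. Then $\norm{R_k-R_\infty}\to0$ as $k\to\infty$. If $\Gamma$ is not a sphere, then $\norm{R_\infty}<\frac12$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:limit}]
We use Part 2 of Proposition \ref{prop:kernel}. By Schur's test, the parts of $R_k$ and $R_\infty$ with $r<\delta$ have norm at most $C\delta$. The parts with $r\geq\delta$ converge in Hilbert--Schmidt norm, by dominated convergence. This proves the first claim, and shows that $R_\infty$ is compact.

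Let $m(x)=\int_\Gamma R_\infty(x,y)\,d\sigma(y)$. By \eqref{eqn:Gauss}, $m\leq\frac12$. As the kernel is nonnegative and symmetric,
\[
|\ip{R_\infty f}{f}|\leq\int_\Gamma m|f|^2\,d\sigma .
\]
Thus $\norm{R_\infty}\leq\frac12$. Suppose that equality holds. By compactness the norm is attained, and so $m(x)=\frac12$ for some $x$. Comparing with \eqref{eqn:Gauss}, we see that $(x,y)\in\mathcal N$ for almost every $y$ with $n_y\cdot(y-x)>0$. By the remark following \eqref{eqn:convex}, this last condition defines the nonempty open set
\[
G=\{y\in\Gamma:\ n_x\cdot(x-y)>0\}.
\]
If $(x,y)\in\mathcal N$, then the condition $|n_y|=1$ forces
\[
n_y=n_x-\lambda(y)(x-y),\qquad \lambda(y):=\frac{2n_x\cdot(x-y)}{|x-y|^2}.
\]
By continuity, this identity holds for all $y\in G$. The gradient of $\lambda$ in $\R^3$ is
\[
\nabla\lambda(y)=-2|x-y|^{-2}\big(n_x-\lambda(y)(x-y)\big),
\]
which is therefore normal to $\Gamma$ on $G$. Hence $\lambda$ is constant on a connected component $G_0$ of $G$. This means that $G_0\subset\Sigma\setminus\{x\}$ for a sphere $\Sigma$ tangent to $\Gamma$ at $x$.

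The set $G_0$ is open in $\Sigma\setminus\{x\}$, since both are surfaces. It is also closed there, because $n_x\cdot(x-y)>0$ on $\Sigma\setminus\{x\}$. It follows that $\Sigma\subset\Gamma$, and so $\Gamma=\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:space}, Part 1]
The inequality \eqref{eqn:reduce} holds in both dimensions. If $\Gamma$ is not a sphere, then Lemma \ref{lem:limit} gives the result for any $c<\frac12-\norm{R_\infty}$. If $\mathcal N$ has measure zero, then $R_\infty=0$.

The sphere is treated in \cite{DGS}, but it also follows quickly from Lemma \ref{lem:identity}. After scaling, we may assume that the radius is $1$. Then $R_k(x,y)=(8\pi r)^{-1}$, which has the eigenvalue $\frac1{2(2\ell+1)}$ on spherical harmonics of degree $\ell$. By rotation invariance, $A_{k,\eta}$ preserves the constants and their orthogonal complement. On the complement, \eqref{eqn:identity} gives the lower bound $\frac12-\frac16=\frac13$. For $\phi=1$, we have $F(\omega,t)=2\pi\int_{-1}^te^{-iks}\,ds$, and so for $\eta\geq k\geq1$,
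\[
\re\ip{A_{k,\eta}1}{1}=Q[1]\geq\Big(1-\frac{\sin2k}{2k}\Big)\norm1^2\geq\tfrac12\norm1^2 .\qedhere
\]
\end{proof}

\subsection{The estimate in Part 1 cannot be extended to all convex obstacles}
We now prove Part 2 of Theorem \ref{thm:space}. As in \cite{CS}, we use dilations towards a vertex to turn one test function into a weakly null sequence. The test function comes from the cross-section of the pyramid: near a sharp apex, the whole of this cross-section is reproduced at arbitrarily small scales.

\begin{proof}[Proof of Theorem \ref{thm:space}, Part 2]
Let $R_0^T$ be the operator \eqref{eqn:R0} for the planar domain $T$. By \eqref{eqn:Gauss}, $\ip{R_0^T1}{1}=\frac12\norm1^2$, and
\[
R_0^T1(p)=\frac14+\frac1{4\pi}\int_{\pa T}\frac{n_p\cdot(p-p')}{|p-p'|^2}\,d\sigma(p').
\]
Suppose that $p$ lies at distance $a$ from a vertex of angle $\beta$. The other side meeting at that vertex, of length $\ell$, contributes
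\[
\int_0^\ell\frac{a'\sin\beta}{a^2+a'^2-2aa'\cos\beta}\,da'
\]
to the integral, and this tends to infinity as $a\to0$. So $1$ is not an eigenfunction of the self-adjoint operator $R_0^T$, and cannot maximize its Rayleigh quotient. As the kernel is nonnegative, there is a bounded function $f\geq0$ on $\pa T$ such that
\begin{equation}\label{eqn:f}
\ip{R_0^Tf}{f}>\tfrac12\norm f^2 .
\end{equation}

The lateral surface of the pyramid consists of the points $((1-t/h)p,t)$, with $p\in\pa T$ and $0<t<h$. For $0<L<h$, let $\phi=f(p)1_{\{t<L\}}$ on this surface, and $\phi=0$ on the base. For fixed $L$, as $h\to\infty$, the points, normals and area element converge to those of the prism $\pa T\times(0,L)$. Thus $\norm\phi^2\to L\norm f^2$, and Fatou's lemma gives
\[
\liminf_{h\to\infty}\frac{\ip{R_0\phi}{\phi}}{L}\geq\iint_{\pa T\times\pa T}f(p)f(p')\int_{-L}^L\Big(1-\frac{|u|}L\Big)\frac{(n_p-n_{p'})\cdot(p-p')}{8\pi(|p-p'|^2+u^2)^{3/2}}\,du\,d\sigma\,d\sigma .
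\]
As $L\to\infty$, the inner integral increases to $R_0^T(p,p')$. By \eqref{eqn:f}, we can fix $L$ so that $\ip{R_0\phi}{\phi}>\frac12\norm\phi^2$ for all sufficiently large $h$.

Fix such an $h$. Let $\phi_j$ be the normalized image of $\phi$ under the dilation by $1/j$ about the apex. The kernel $R_0$ is homogeneous of degree $-2$ on the lateral surface, so $\ip{R_0\phi_j}{\phi_j}>\frac12$ for all $j$. Let $\psi_j$ be real unit vectors supported in the base, with supports shrinking to a point. The base is flat, so $\ip{R_0\psi_j}{\psi_j}=0$. By continuity, there is $t_j$ such that the real unit vector $\xi_j=\phi_j\cos t_j+\psi_j\sin t_j$ satisfies
\[
\ip{(\tfrac12I+D_0')\xi_j}{\xi_j}=\tfrac12-\ip{R_0\xi_j}{\xi_j}=0.
\]
Since $\xi_j$ converges weakly to zero, \eqref{eqn:compact} implies that $\ip{(A_{k,\eta}+K)\xi_j}{\xi_j}\to0$.
\end{proof}

\section{Application to boundary element methods}\label{sec:BEM}

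Suppose that an incident wave $u^I$ is scattered by the sound-soft obstacle $\Omega$. The normal derivative $v$ of the total field on $\Gamma$ then solves
\[
A_{k,k}v=g,\qquad g=\pa_nu^I-iku^I,
\]
see \cite{CGLS}. Given a finite-dimensional space $\mathcal V\subset L^2(\Gamma)$, the Galerkin method seeks $v_{\mathcal V}\in\mathcal V$ such that $\ip{A_{k,k}v_{\mathcal V}}{\psi}=\ip g\psi$ for all $\psi\in\mathcal V$.

\begin{cor}\label{cor:Galerkin}
Let $\Omega$ be a bounded convex domain in $\R^2$, or a bounded convex domain in $\R^3$ with $C^{1,1}$ boundary. There exist $k_0,C>0$ such that the following hold for all $k\geq k_0$ and every $\mathcal V$.
\begin{enumerate}
\item[1.] The Galerkin solution exists and is unique. It satisfies $\norm{v_{\mathcal V}}\leq C\norm g$ and
\[
\norm{v-v_{\mathcal V}}\leq Ck^{(d-1)/2}\min_{\psi\in\mathcal V}\norm{v-\psi}.
\]
\item[2.] For $0<\eps<\frac12$, GMRES in the $L^2(\Gamma)$ inner product reduces the residual of the Galerkin equations by the factor $\eps$ in at most $Ck^{d-1}\log(1/\eps)$ steps.
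\end{enumerate}
\end{cor}

\begin{proof}[Proof of Corollary \ref{cor:Galerkin}]
For any bounded Lipschitz domain and $k\geq1$, we have $\norm{A_{k,k}}\leq M:=Ck^{(d-1)/2}$ by \cite{CGLL}. Our theorems give $\re\ip{A_{k,k}\phi}{\phi}\geq c\norm\phi^2$ for $k\geq k_0$. Part 1 then follows from the lemmas of Lax--Milgram and C\'ea.

For Part 2, we use Elman's standard argument. The compression $A_{\mathcal V}$ of $A_{k,k}$ to $\mathcal V$ satisfies the same two bounds, and so
\[
\norm{I-cM^{-2}A_{\mathcal V}}^2\leq1-c^2M^{-2}.
\]
The residual after $m$ steps of GMRES is no larger than the one obtained by applying the $m$-th power of this operator to the initial residual.
\end{proof}

No condition on the size of $\mathcal V$ is needed. In particular, Corollary \ref{cor:Galerkin} applies to the hybrid numerical-asymptotic spaces constructed for convex polygons in \cite{CL,HLM}. Their best approximation estimates therefore give frequency-explicit error bounds for the standard combined field equation, with the standard coupling $\eta=k$.

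\end{document}
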